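\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\wX}{{\widetilde X}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\RHom}{\RR Hom}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{question}[defn]{Question}
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
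\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Tilting and the Canonical Class]{Tilting Bundles and the Canonical Class of a Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tilting bundle on a smooth complex projective variety $X$ turns the points of $X$ into modules over a finite-dimensional algebra. We prove that a threefold $X$ is uniruled if, for some weight $\theta$, these modules are semistable in codimension one and stable at one point. This covers every threefold that its tilting bundle exhibits as a moduli space of stable modules, with no condition on the Picard number or the global dimension. The proof combines the inequality $K_X\cdot(\det\theta)^2<0$ with a criterion of independent interest: a smooth projective threefold is uniruled as soon as $K_X\cdot D^2<0$ for a linear system $|D|$ without fixed components.

The inequality is an obstruction for rational varieties too. We construct a rational threefold that has a tilting bundle, but on which no tilting bundle admits a weight making all points stable.
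\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}
Buchweitz and Hille \cite[Thm.~5.1]{BH} proved that a smooth complex projective variety $X$ with a tilting object satisfies $H^q(X,\Omega^p_X)=0$ for $p\neq q$. Behind their result lies the question of which varieties carry such an object at all. Hodge numbers cannot settle it, since they do not tell the Barlow surface from a del Pezzo surface. One would like tilting to produce rational curves.

For full exceptional collections, Orlov conjectured that $X$ is rational. This is known for collections of line bundles on surfaces \cite{BS, LZ}. Lin, Zhang and Zhang \cite{LZZ} have recently disproved the conjecture in dimension at least four, with examples that carry tilting bundles, and they propose rational connectedness in its place \cite[Conj.~1.10]{LZZ}. In dimension three even uniruledness is open. They obtain it for threefolds of Picard number at most $16$. It is also known when the endomorphism algebra of a tilting bundle has the least possible global dimension, by a theorem of Tomonaga; see \cite[\S1.7]{LZZ} for both results.

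Here we work in the setting of King \cite{King} and of Bergman and Proudfoot \cite{BP}. A tilting bundle $T$ assigns to each point $x\in X$ a module $M_x$ over $A=\End_X(T)$, and a class $\theta\in K_0(X)$ of rank zero defines a notion of stability for these modules. We call $\theta$ {\em mobile\/} if $M_x$ is semistable outside a closed subset of codimension two and stable for at least one $x$.

Our main result, Theorem \ref{main}, says that a threefold whose tilting bundle admits a mobile weight $\theta$ satisfies
\[
K_X\cdot(\det\theta)^2<0
\]
and is uniruled. It applies, for instance, whenever $T$ has $\calo_X$ as a summand and is generated by global sections; see Corollary \ref{generated}. The hypothesis is preserved by the constructions of tilting bundles on blow-ups and flops in Section 5.

The proof has two independent halves. Semistability provides sheaves with a two-term resolution by summands of $T$. Between suitable pairs of these only $\Ext^1$ survives, and on a threefold Riemann--Roch converts this into the displayed inequality. The line bundle $\det\theta$ is movable but need not be nef, so the criterion of Miyaoka and Mori \cite{MM} does not apply to it. We therefore extend that criterion to movable divisors in Theorem \ref{movable}. The point is that the base locus is asymptotically accounted for by a {\em rigid\/} subscheme, and a rigid curve on a smooth threefold has non-negative canonical degree.

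The inequality says more than uniruledness. In Theorem \ref{example} we construct a rational threefold that has a tilting bundle and satisfies $K_X\cdot D^2>0$ for every ample $D$. No tilting bundle on it makes it a moduli space of stable modules. Bakhtary \cite[Conj.~8.3]{Bak} conjectures that every smooth projective rational threefold with $b_3=0$ has a tilting bundle. Our example shows that the moduli interpretation cannot be added to that conjecture.

Section 1 fixes notation and gives examples of mobile weights. Sections 2 and 3 contain the two halves of the proof, which are joined in Section 4. Section 5 follows tilting bundles through blow-ups and flops, and Section 6 is devoted to the example.

These results fall short of the conjecture in \cite{LZZ}. We obtain uniruledness rather than rational connectedness, only in dimension three, and we treat neither tilting complexes nor tilting bundles without a mobile weight. We do not know whether bundles of the last kind exist.

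\section{Tilting Bundles and Stability}
Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geqslant2$, and points are closed. We use the same letter for a line bundle and its first Chern class.

\subsection*{Points as Modules}
\begin{sit}
A vector bundle $T$ on $X$ is {\em tilting\/} if it generates the derived category and $\Ext^i_X(T,T)=0$ for $i\neq0$. The algebra $A=\End_X(T)$ then has finite global dimension, and $\RHom_X(T,-)$ is an equivalence from $D^b(X)$ to the bounded derived category of finite-dimensional right $A$--modules; see \cite[Thm.~1.8]{BH}.

Write $\add T$ for the direct summands of finite sums of copies of $T$. These correspond to the projective modules. Thus $K_0(X)$ is free on the classes of the distinct indecomposable summands $T_i$ of $T$. There are at least two of these, because $K_0(X)$ has nonzero elements of rank zero. A point $x$ gives the module $M_x=\Hom_X(T,\calo_x)$.
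\end{sit}

\begin{sit}
For $P\in\add T$ and a module $N$, put $[P](N)=\dim\Hom_A(\Hom_X(T,P),N)$. By linearity this defines $\theta(N)$ for all $\theta\in K_0(X)$, and $\theta(M_x)$ is the rank of $\theta$. A {\em weight\/} is a class $\theta$ of rank zero. We denote its determinant line bundle by $L_\theta$.

Following King \cite{King}, the point $x$ is {\em $\theta$--semistable\/} if $\theta(N)\leqslant0$ for all submodules $N\subseteq M_x$. It is {\em $\theta$--stable\/} if the inequality is strict for $N\neq0,M_x$. Both conditions are open on $X$.

Bergman and Proudfoot \cite[\S2]{BP} call $\theta$ {\em great\/} if all points are stable. For a full strong exceptional collection of bundles, they show that $x\mapsto M_x$ then identifies $X$ with a connected component of King's moduli space. We need less than that.
\end{sit}

\begin{defn}
A weight $\theta$ is {\em mobile\/} for $T$ if some point of $X$ is $\theta$--stable and all points outside a closed subset of codimension at least two are $\theta$--semistable.
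\end{defn}

\subsection*{Sources of Mobile Weights}
The following weights are the ones used in \cite{Craw} and \cite{BP}, respectively, except that we allow base loci.

\begin{example}\label{framed}
Suppose $T_0=\calo_X$, and let $r_i$ be the rank of $T_i$. Put $\theta=\sum_{i\neq0}([T_i]-r_i[T_0])$. If $T$ is generated by global sections at $x$, then every nonzero submodule $N\subseteq M_x$ has $[T_0](N)=1$. So $\theta(N)=\sum_{i\neq 0}([T_i](N)-r_i)$, which is negative unless $N=M_x$. Hence $\theta$ is great if $T$ is globally generated, and mobile if $T$ is generated by global sections outside codimension two.
\end{example}

\begin{example}\label{lines}
Suppose all $T_i$ are line bundles. Draw an edge $i\to j$, for $i\neq j$, whenever the linear system $|T_j\otimes T_i^{-1}|$ is nonempty and has no fixed component. Put $\theta=\sum_{i\to j}([T_j]-[T_i])$. Let $x$ lie outside all the base loci. If $i\to j$ is an edge, a submodule $N\subseteq M_x$ that is nonzero at $j$ is also nonzero at $i$. Thus $-\theta(N)$ counts the edges with exactly one end in the support of $N$. If the graph is connected, $\theta$ is mobile.
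\end{example}

\section{The Euler Form on Mobile Weights}
\subsection*{Determinantal Presentations}
Write a weight as $\theta=[P_0]-[P_1]$, with nonzero bundles $P_0,P_1\in\add T$ of equal rank. The next lemma is the determinantal description of semistability from \cite{DW,SvdB}, in the form we need.

\begin{lemma}\label{det}
If $x_1,\dots,x_s$ are $\theta$--semistable, then for some $m\geqslant1$ there is a morphism $f\colon P_1^{\oplus m}\to P_0^{\oplus m}$ that is invertible at each $x_i$.
\end{lemma}

\begin{proof}
Consider first a single point $x$. Composition with a basis $f_a$ of $\Hom_X(P_1,P_0)$ gives linear maps $\Hom(P_0,\calo_x)\to\Hom(P_1,\calo_x)$ between spaces of equal dimension. This is a representation of a Kronecker quiver.

A subspace $U\subseteq\Hom(P_0,\calo_x)$ gives the submodule $N=U\circ\Hom_X(T,P_0)$ of $M_x$, where products of subspaces mean linear spans. For $P\in\add T$ one has $[P](N)=\dim U\circ\Hom_X(P,P_0)$. Therefore
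\[
\dim U\leqslant[P_0](N)\leqslant[P_1](N)=\dim\textstyle\sum_aU\circ f_a .
\]
So the Kronecker representation is semistable, and by \cite[Prop.~3.1]{King} some semi-invariant of positive degree does not vanish on it. These semi-invariants are spanned by the functions $\det\sum_ac_a\otimes f_a$, with square matrices $c_a$ \cite{DW,SvdB}. Hence some $f=\sum_a c_a\otimes f_a$ is invertible at $x$.

For several points, take direct sums to make $m$ the same for all of them. Each point then imposes a nonempty open condition on the vector space of morphisms $f$.
\end{proof}

\begin{cor}\label{base}
Some positive power of $L_\theta$ is generated by global sections at all $\theta$--semistable points.
\end{cor}

\begin{proof}
Each $\det f$ is a section of a power of $L_\theta$, and the semistable locus is quasi-compact.
\end{proof}

\subsection*{Negativity}
Let $\chi(E,F)=\sum_i(-1)^i\dim\Ext^i_X(E,F)$ be the Euler form on $K_0(X)$. We evaluate it on two-term complexes of projectives, as in the theory of general presentations of Derksen and Fei \cite{DF}.

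\begin{proposition}\label{negative}
If $\theta$ is a mobile weight, then $\chi(\theta,\theta)<0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{pair}\tag{$*$}
\chi(\theta,\theta')\leqslant0\quad\text{for every weight $\theta'$ that has a semistable point.}
\end{equation}
Lemma \ref{det} gives a generically invertible, hence injective, morphism $f'\colon Q_1'\to Q_0'$ in $\add T$ whose cokernel $E'$ has class $m'\theta'$, with $m'\geqslant 1$. The sheaf $E'$ is torsion and locally of projective dimension at most one. So its associated subvarieties are divisors.

As $\theta$ is mobile, each of these divisors contains a $\theta$--semistable point. By Lemma \ref{det} there is an injective morphism $f\colon Q_1\to Q_0$ in $\add T$ that is invertible at these points and whose cokernel $E$ has class $m\theta$, with $m\geqslant1$. The support of $E$ contains no associated subvariety of $E'$, whence $\Hom_X(E,E')=0$.

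Since $T$ has no higher self-extensions, $\RHom_X(E,E')$ is computed by the complex
\[
\Hom(Q_0,Q_1')\to\Hom(Q_0,Q_0')\oplus\Hom(Q_1,Q_1')\to\Hom(Q_1,Q_0')
\]
in degrees $-1,0,1$. So $\Ext^i_X(E,E')=0$ for $i\neq1$, and $mm'\chi(\theta,\theta')=-\dim\Ext^1_X(E,E')$. This proves (\ref{pair}).

Now let $x$ be a $\theta$--stable point. The module $M_x$ is not simple, as $[T_i](M_x)\neq0$ for every $i$. Thus $\theta\neq0$. Consequently $f$ is not an isomorphism, the section $\det f$ vanishes somewhere, and $L_\theta\cdot H^{n-1}>0$ for an ample line bundle $H$. By Riemann--Roch, the weight $\delta=-([H]-[\calo_X])^{n-1}$ satisfies
\[
\chi(\theta,\delta)=L_\theta\cdot H^{n-1}>0 .
\]
The submodules of $M_x$ have only finitely many dimension vectors, so $x$ is stable for $\theta'=t\theta+\delta$ when $t\gg0$. By (\ref{pair}), $t\chi(\theta,\theta)\leqslant-\chi(\theta,\delta)<0$.
\end{proof}

In dimension three the Euler form on weights sees exactly the canonical class.

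\begin{lemma}\label{RR}
If $n=3$, then $2\chi(\theta,\theta)=K_X\cdot L_\theta^2$ for every weight $\theta$.
\end{lemma}

\begin{proof}
The class $\ch(\theta^\vee)\ch(\theta)$ is self-dual, so it has no component in $H^6$. As $\theta$ has rank zero, it equals $-L_\theta^2$. Multiply by the Todd class $1-K_X/2+\cdots$ and integrate.
\end{proof}

\section{Movable Divisors and the Canonical Class}
This section does not involve tilting. Its aim is the following result.

\begin{theorem}\label{movable}
Let $X$ be a smooth complex projective threefold that is not uniruled. If $L$ is a line bundle whose base locus has dimension at most one, then $K_X\cdot L^2\geqslant0$.
\end{theorem}

Two general members of $|L|$ meet in a moving curve and in the base curves. The moving curve is controlled by \cite{MM}, but a base curve may have negative canonical degree. We treat all base curves together.

\begin{sit}\label{setup}
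Let $H$ be very ample. If the theorem holds for $L^r\otimes H$ for all $r\geqslant1$, then it holds for $L$. {\em We therefore assume that $L$ is big.} Let $\fb_k\subseteq\calo_X$ be the base ideal of $L^k$, for $k\geqslant1$. It contains $\fb_1^k$. Let $\mathcal B$ be the finite set of irreducible curves in the base locus of $L$.
\end{sit}

\subsection*{Subschemes without Sections}
\begin{lemma}\label{null}
Among the closed subschemes $Z\subseteq X$ with $H^0(Z,L^k|_Z)=0$ there is one, $Z_k$, that contains all the others. It is empty or of pure dimension one, and its ideal $I_k$ contains $\fb_k$. Its cycle satisfies
\[
K_X\cdot[Z_k]\geqslant0 .
\]
\end{lemma}

\begin{proof}
Call such a subscheme {\em null}. All sections of $L^k$ vanish on a null subscheme $Z$, so $Z$ lies in the base scheme. Moreover $\calo_Z$ has no nonzero subsheaf of finite length. So a strict inclusion of null subschemes strictly increases the associated one-cycle, and these cycles are bounded by that of the base scheme. The union of two null subschemes is null, because $\calo_{Z\cup Z'}$ embeds in $\calo_Z\oplus\calo_{Z'}$. This gives the existence of $Z_k$.

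Being null is an open condition on the Hilbert scheme. A null subscheme with the Hilbert polynomial of $Z_k$ is contained in $Z_k$, hence equal to it. Thus $Z_k$ is an isolated point of the Hilbert scheme.

On a smooth projective threefold, the Hilbert scheme of subschemes of dimension at most one and class $\beta$ carries a perfect obstruction theory of virtual dimension $-K_X\cdot\beta$. Its tangent and obstruction spaces are the traceless parts of $\Ext^1(I,I)$ and $\Ext^2(I,I)$; see \cite{Tho} and \cite[\S2]{MNOP}. Its dimension at every point is therefore at least $-K_X\cdot\beta$. At the isolated point $Z_k$ this is the claimed inequality.
\end{proof}

Let $\sigma\colon W\to X$ be the blow-up of $I_k$, with $\calo_W(1)=I_k\cdot\calo_W$. Put $N=\sigma^*L^k\otimes\calo_W(1)$.

\begin{lemma}\label{nef}
The line bundle $N$ is nef.
\end{lemma}

\begin{proof}
Let $\nu\colon\Gamma\to W$ be a morphism from a smooth connected projective curve, and put $g=\sigma\nu$. The surjection $g^*(I_k\otimes L^k)\to\nu^*N$ is adjoint to a nonzero morphism $I_k\otimes L^k\to g_*\nu^*N$. Its kernel is $J\otimes L^k$ for an ideal $J\subsetneq I_k$.

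By maximality of $Z_k$, the sheaf $(\calo_X/J)\otimes L^k$ has a nonzero section. That section vanishes on $Z_k$, so it lies in $(I_k/J)\otimes L^k\subseteq g_*\nu^*N$. Hence $\nu^*N$ has a nonzero section, and its degree is non-negative.
\end{proof}

\subsection*{Length and Multiplicity}
Lemma \ref{null} concerns the lengths of $Z_k$ along its components, whereas $N^2$ involves the multiplicities of $I_k$. For graded families of ideals the two agree asymptotically \cite{Mus}. We do not know that the $I_k$ form a graded family, but Lemma \ref{nef} is an adequate substitute.

For $B\in\mathcal B$, let $(R,\fm)$ be the local ring of $X$ at the generic point of $B$. It is regular of dimension two. Let $\ell_k(B)$ be the length of $R/I_kR$, and let $e_k(B)$ be the Hilbert--Samuel multiplicity of $I_kR$. Both are zero if $I_kR=R$.

\begin{lemma}\label{asymptotic}
As $k\to\infty$, one has $2\ell_k(B)-e_k(B)=o(k^2)$.
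\end{lemma}

\begin{proof}
We omit $B$ from the notation. Fix $k$, and choose $r$ so that $\sigma^*H^r\otimes\calo_W(1)$ is ample. By Fujita's vanishing theorem \cite[Thm.~1.4.35]{Laz}, some power of this bundle, say the $a$-th, has no higher cohomology after tensoring with any nef line bundle. For $m\gg0$ we also have $\RR\sigma_*\calo_W(m+a)=I_k^{m+a}$; see \cite[Lemma~5.4.24]{Laz}. Since $N$ is nef, it follows that
\[
H^i(X,I_k^{m+a}\otimes L^{km}\otimes H^t)=0\qquad(i>0,\ t\geqslant ra,\ m\gg0).
\]
By Castelnuovo--Mumford regularity, $I_k^{m+a}\otimes L^{km}\otimes H^{ra+3}$ is globally generated for $m\gg0$.

As $L$ is big and effective, there are nonzero sections $g_j$ of $L^j\otimes H^{-ra-3}$ for $k$ consecutive values of $j$. Every large integer is of the form $p=km+j$ with one of these $j$. Multiplying sections by $g_j$ shows that, in $R$,
\[
g_jI_k^{m+a}\subseteq\fb_p\subseteq I_p .
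\]
Also $\fm^{cp}\subseteq\fb_1^p\subseteq I_p$ for a constant $c$. Therefore
\begin{align*}
\ell_p&=\len R/(I_p,g_j)+\len R/(I_p:g_j)\\
&\leqslant\len R/(\fm^{cp},g_j)+\len R/I_k^{m+a}
=\tfrac12e_km^2+O(m),
\end{align*}
because $R/(g_j)$ has dimension at most one.

So $\lambda=\limsup_p2\ell_p/p^2$ satisfies $\lambda\leqslant e_k/k^2$. Lech's inequality \cite{Lech} in the regular ring $R$ reads $e_k\leqslant2\ell_k$. Thus
\[
\lambda\leqslant e_k/k^2\leqslant2\ell_k/k^2\quad\text{for every }k,
\]
and both sequences converge to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{movable}]
The class $\sigma_*(N^2)$ is a limit of positive multiples of classes of irreducible curves through a general point of $X$. Indeed, one perturbs $N$ to an ample class and takes complete intersections in $W$.

By \cite[Thm.~1]{MM}, $X$ is uniruled if every point of a dense open set lies on an irreducible curve of negative canonical degree. Hence $K_X\cdot\sigma_*(N^2)\geqslant0$.

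The description of multiplicities through Segre classes \cite[\S4.3]{Ful} gives
\[
\sigma_*(N^2)=k^2L^2-\sum_{B\in\mathcal B}e_k(B)[B].
\]
Using Lemma \ref{asymptotic}, we obtain
\[
k^2\,K_X\cdot L^2\geqslant\sum_{B\in\mathcal B}e_k(B)\,K_X\cdot B=2K_X\cdot[Z_k]+o(k^2).
\]
The first term on the right is non-negative by Lemma \ref{null}. Divide by $k^2$ and let $k\to\infty$.
\end{proof}

\section{Uniruledness of Threefolds with a Tilting Bundle}
\begin{theorem}\label{main}
Let $X$ be a smooth complex projective threefold with a tilting bundle $T$, and let $\theta$ be a mobile weight for $T$. Then the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $K_X\cdot L_\theta^2<0$.
\item $X$ is uniruled. In particular, $H^0(X,\omega_X^{\otimes m})=0$ for all $m>0$.
\item If all points are $\theta$--semistable, for instance if $\theta$ is great, then $K_X\cdot D^2<0$ for some ample divisor $D$.
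\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{negative} together with Lemma \ref{RR}. By Corollary \ref{base}, a power of $L_\theta$ has a base locus of dimension at most one, so (2) follows from (1) and Theorem \ref{movable}. In (3), the same corollary shows that $L_\theta$ is nef. One then takes $D=tL_\theta+H$ with $H$ ample and $t\gg0$.
\end{proof}

Examples \ref{framed} and \ref{lines} give statements in which stability does not appear.

\begin{cor}\label{generated}
A smooth complex projective threefold $X$ is uniruled in each of the following cases.
\begin{enumerate}[\quad\rm(1)]
\item It has a tilting bundle that contains $\calo_X$ as a summand and is generated by global sections outside a closed subset of dimension at most one.
\item It has a full strong exceptional collection of line bundles for which the graph of Example {\rm\ref{lines}} is connected.\qed
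\end{enumerate}
\end{cor}

\begin{example}
The vanishing theorem of \cite{BH} does not imply uniruledness. Let $E$ be an elliptic curve with a point $\tau$ of order two. Let $G\cong(\mathbb Z/2)^3$ act on $E^3$ through $(x,y,z)\mapsto(-x,y+\tau,z)$ and its two cyclic conjugates. The only nontrivial element with fixed points is the product of the three generators. So $E^3/G$ has sixteen terminal points of type $\frac12(1,1,1)$ and numerically trivial canonical class. Blowing them up gives a threefold of Picard number $19$ that is not uniruled, although $H^q(\Omega^p)=0$ for $p\neq q$.
\end{example}

\begin{question}
Does every tilting bundle on a smooth projective threefold admit a mobile weight? In dimension $n\geqslant4$, does a great weight satisfy $K_X\cdot L_\theta^{n-1}<0$? Proposition \ref{negative} holds in that range, but $\chi(\theta,\theta)$ then involves the higher Chern classes of $\theta$.
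\end{question}

\section{Tilting Bundles under Blow-Ups and Flops}
In this section all varieties are smooth projective threefolds. A vector bundle is {\em balanced\/} along a smooth rational curve $C$ if its restriction to $C$ is a sum of copies of $\calo_C$ and $\calo_C(-1)$. Such bundles are familiar from Van den Bergh's treatment of flops \cite{vdB}.

\subsection*{Blowing Up a Rational Curve}
Bakhtary \cite{Bak} showed that tilting bundles extend to blow-ups along centres that have tilting bundles themselves. The bundle below is a case of his construction. We include the verification, because we need to control restrictions to curves.

\begin{proposition}\label{blowup}
Let $\pi\colon Y'\to Y$ be the blow-up of a smooth rational curve $Z$, and let $T$ be a tilting bundle on $Y$. Let $C_1,\dots,C_s\subset Y'$ be smooth rational curves, each mapped isomorphically onto a curve along which $T$ is balanced. Then $Y'$ has a tilting bundle $\pi^*T\oplus V$ that is balanced along all $C_i$. If $\theta$ is mobile for $T$, then $\pi^*\theta$ is mobile for $\pi^*T\oplus V$.
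\end{proposition}

\begin{proof}
Let $p\colon F\to Z$ be the exceptional divisor, and put $G=\calo_Z(a)\oplus\calo_Z(a+1)$ with $a\gg0$. Then $\Ext^i_Y(T,G)=0$ for $i>0$, so $G$ has a finite resolution $P_\bullet\to G$ by bundles in $\add T$. The complex $\pi^*P_\bullet=\LL\pi^*G$ has two cohomology sheaves, in degrees $0$ and $-1$ respectively:
\[
S=p^*G,\qquad S'=p^*(G\otimes\det N_{Z/Y}^\vee)\otimes\calo_F(F).
\]
Here $\RR\pi_*S'=0$. By Orlov's blow-up formula \cite{Orl}, $\pi^*T\oplus S$ generates $D^b(Y')$, and
\[
\RHom(S,\pi^*T)=0,\qquad \RHom(S,S)=\RHom_Z(G,G).
\]

Define $V$ as the kernel of $\pi^*P_1\to\pi^*P_0$. There are exact sequences
\begin{gather}
0\to V\to\pi^*P_1\to\pi^*P_0\to S\to0,\label{one}\\
\cdots\to\pi^*P_3\to\pi^*P_2\to V\to S'\to0.\label{two}
\end{gather}
As $S$ has local projective dimension one, $V$ is a subbundle of $\pi^*P_1$. By (\ref{one}), $\pi^*T\oplus V$ generates, and $\Ext^i(V,\pi^*T)=0$ for $i>0$. By (\ref{two}), $\Ext^i(\pi^*T,V)=0$ for $i>0$. Finally, for $i>0$,
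\[
\Ext^i(V,V)\cong\Ext^i(V,S')\cong\Ext^{i+2}(S,S')\cong\Ext^i(S,S)=0 .
\]
The three isomorphisms come from (\ref{two}), from (\ref{one}), and from the triangle $S'[1]\to\pi^*P_\bullet\to S$. Thus $\pi^*T\oplus V$ is tilting.

Let $\calo(d)$ be a summand of $V|_{C_i}$. It embeds in $\pi^*P_1|_{C_i}$, so $d\leqslant0$. If $d<-1$, it receives no nonzero map from $\pi^*P_2|_{C_i}$, so by (\ref{two}) it is a quotient of $S'|_{C_i}$. But $S'|_{C_i}$ is torsion if $C_i\not\subset F$, and it is ample for $a\gg0$ if $C_i\subset F$. Hence $V$ is balanced along $C_i$.

Let $e$ be the idempotent of $\End(\pi^*T\oplus V)$ belonging to $\pi^*T$. For $x\in Y'$ and a submodule $N\subseteq M_x$, we have $M_xe=M_{\pi(x)}$ and $(\pi^*\theta)(N)=\theta(Ne)$. So $x$ is semistable whenever $\pi(x)$ is. To see that the other points do not fill $F$, we use in the last assertion the following convention: {\em the general point of $Z$ is assumed to be $\theta$--semistable.} This is automatic when all points of $Y$ are semistable, the only case used below.

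It remains to find a stable point. Take $x\notin F$ with $\pi(x)$ stable. If $\theta(Ne)=0$, then $e$ annihilates $N$ or $M_x/N$. A module annihilated by $e$ corresponds to a complex killed by $\RR\pi_*$. Such a complex is supported on $F$, so it has no nonzero map to or from $\calo_x$. Hence $N=0$ or $N=M_x$.
\end{proof}

\begin{remark}\label{convention}
To record the last assertion with its convention: mobility passes to the blow-up when the general point of the centre is semistable. This is the sense in which the introduction says that blow-ups preserve it. If all points of $Y$ are semistable, the same holds on $Y'$.
\end{remark}

\subsection*{Atiyah Flops}
\begin{proposition}\label{flop}
Let $X'\xleftarrow{\pi}\wX\xrightarrow{\rho}X$ be the flop of a smooth rational curve $C\subset X'$ with normal bundle $\calo(-1)^{\oplus2}$. If $T'$ is a tilting bundle on $X'$ that is balanced along $C$, then $T=\RR\rho_*\pi^*T'$ is a tilting bundle on $X$. If $T'$ has a mobile weight, so does $T$.
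\end{proposition}

\begin{proof}
The functor $\RR\rho_*\LL\pi^*$ is an equivalence \cite[Thm.~3.6]{BO}, so $T$ is a tilting object. It agrees with $T'$ away from the flopped curve.

Let $y$ be a point of that curve. The fibre $\Gamma=\rho^{-1}(y)$ maps isomorphically onto $C$, and $\LL\rho^*\calo_y$ has cohomology $\calo_\Gamma$ in degree $0$ and $\calo_\Gamma(-1)$ in degree $-1$. So the derived fibre of $T$ at $y$ is an extension of $\RR\Gamma(C,T'|_C)$ and $\RR\Gamma(C,T'|_C(-1))[1]$. Both are concentrated in degree zero, and hence $T$ is locally free.

Points outside the two curves give the same modules on both sides. This proves the last claim.
\end{proof}

The following standard argument will guarantee that our flops are projective.

\begin{lemma}\label{contract}
Let $F_1,\dots,F_s\subset\wX$ be disjoint copies of $\PP^1\times\PP^1$ with normal bundle $\calo(-1,-1)$. Let $D$ be an ample divisor that has different degrees on the two rulings of each $F_i$. Then contracting on each $F_i$ the ruling of smaller degree yields a smooth projective threefold.
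\end{lemma}

\begin{proof}
Let $a_i$ be the smaller degree. The divisor $M=D+\sum a_iF_i$ is nef, and it vanishes exactly on the curves to be contracted. For $t\gg0$, the divisor $tM-K_{\wX}$ is the sum of an ample divisor and $t\sum a_iF_i$, and it is ample on each $F_i$. So it is nef and big, and $M$ is semiample by the base point free theorem \cite[Thm.~3.3]{KM}. The normal projective variety it defines coincides with the smooth analytic blow-down of \cite{FN}, since the two contractions have the same fibres.
\end{proof}

\section{A Rational Threefold without Great Weights}
Sha and Wang \cite{SW} found uniruled manifolds on which no K\"ahler class has positive total scalar curvature. For an ample class $D$ on a threefold, positivity means $K_X\cdot D^2<0$. We need an example of this kind that also carries a tilting bundle.

\begin{theorem}\label{example}
There is a smooth projective rational threefold $X$ with the following properties.
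\begin{enumerate}[\quad\rm(1)]
\item $X$ has a tilting bundle with a mobile weight.
\item $K_X\cdot D^2>0$ for every ample divisor $D$.
\item No tilting bundle on $X$ has a great weight. In particular, $X$ has no globally generated tilting bundle with $\calo_X$ as a summand.
\end{enumerate}
\end{theorem}

Part (3) follows from (2) by Theorem \ref{main}(3) and Example \ref{framed}. The rest of the section constructs $X$ and proves (1) and (2). Pullbacks of divisors are denoted by the same letters.

\subsection*{Twenty-Eight Lines}
\begin{sit}
Choose three general quadrics $Q_1,Q_2,Q_3\subset\PP^3$. On each $Q_\alpha$ choose nine general lines $\ell_{\alpha j}$ of one ruling. Then choose a general line $\Lambda\subset\PP^3$. These $28$ lines are disjoint.

The line $\Lambda$ meets each $Q_\alpha$ in two points. Through each of them passes a line of $Q_\alpha$ in the ruling opposite to the $\ell_{\alpha j}$. By generality, the six lines $C$ obtained in this way are disjoint, and $C\subset Q_\alpha$ misses the $\ell_{\beta j}$ for $\beta\neq\alpha$.

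Let $Y_0$ be the blow-up of the $28$ lines, with hyperplane class $H$ and exceptional divisors $E_{\alpha j}$ and $E$. From now on $Q_\alpha\sim2H-\sum_jE_{\alpha j}$ is the strict transform in $Y_0$, and $C^0$ is the strict transform of $C$. Then $C^0$ is a $(-1)$--curve on the smooth surface $Q_\alpha$, and $Q_\alpha\cdot C^0=-7$. The pencil $|H-E|$ defines a morphism $Y_0\to\PP^1$. Curves in its fibres, such as the $C^0$, are called {\em vertical}.
\end{sit}

\begin{sit}
For $i=1,\dots,7$, let $Y_i$ be the blow-up of $Y_{i-1}$ along the six curves $C^{i-1}$. Let $F^i_C$ be the exceptional divisor over $C^{i-1}$, and let $C^i$ be its intersection with the strict transform of the quadric containing $C$.

This intersection is transversal, and $C^i$ maps isomorphically onto $C^{i-1}$. Near $C^i$ the quadric is unchanged, so $F^i_C\cdot C^i=-1$. The degree of the strict transform of the quadric on $C^i$ therefore rises by one at each step. Thus
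\[
N_{C^i/Y_i}\cong\calo(-1)\oplus\calo(i-7),
\]
and $C^i$ has self-intersection $i-7$ on $F^i_C$.

Put $X'=Y_6$ and $\wX=Y_7$. The six curves $C^6\subset X'$ have normal bundle $\calo(-1)^{\oplus2}$. Each $F^7_C$ is a quadric surface, ruled by $C^7$ and by the fibres $f_C$ over $C^6$. We define $\rho\colon\wX\to X$ as the contraction of the six rulings $C^7$. So $X$ is the flop of $X'$ along the curves $C^6$.
\end{sit}

\subsection*{Projectivity}
\begin{lemma}\label{vertical}
There is a divisor $M$ on $\wX$ that is non-negative on all vertical curves and satisfies $M\cdot C^7=0$ and $M\cdot f_C=1$ for each $C$.
\end{lemma}

\begin{proof}
On $Y_0$, put $B=9H-\sum E_{\alpha j}\sim3H+Q_1+Q_2+Q_3$. Then $B\cdot C^0=0$. We claim that $B\cdot\Gamma>0$ for every other irreducible vertical curve $\Gamma\subset Q_\alpha$.

If $\Gamma$ is contracted in $\PP^3$, it is a fibre of some $E_{\beta j}$, and $B\cdot\Gamma=1$. Otherwise its image lies in a plane through $\Lambda$. That image is a smooth conic or a line in the ruling of the $\ell_{\alpha j}$, because a line of the opposite ruling that meets $\Lambda$ is one of the $C$. The other two quadrics meet $Q_\alpha$ in irreducible quartics, so they do not contain $\Gamma$. Hence $B\cdot\Gamma\geqslant(5H-\sum_jE_{\alpha j})\cdot\Gamma$. This number is $1$ for a conic and $5$ for a line, which proves the claim.

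Now put
\[
M=tB-7H-\sum_C\sum_{i=1}^7F^i_C,\qquad t\gg0,
\]
where the $F^i_C$ are total transforms. It has the stated degrees on $C^7$ and $f_C$, so it is nef on $F^7_C$. For $i<7$, the strict transform of $F^i_C$ is isomorphic to $F^i_C$. On it, $M$ has degree $1-1=0$ on a fibre and degree $(i-7)-(i-7)=0$ on the section $C^i$. So $M$ is non-negative on all curves in the exceptional locus of $\wX\to Y_0$.

Let $\widetilde Q_\alpha\subset\wX$ be the strict transforms. Then
\[
M\sim(3t-7)H+(t-1)\sum_\alpha Q_\alpha+\sum_\alpha\widetilde Q_\alpha .
\]
So any remaining curve of negative degree lies in some $\widetilde Q_\alpha$. The irreducible vertical curves of $\widetilde Q_\alpha$ are components of fibres, and so fall into finitely many numerical classes. By the claim, $B$ is positive on those outside the exceptional locus. Thus $M$ is positive on them for $t\gg0$.
\end{proof}

\begin{proposition}\label{projective}
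The threefold $X$ is projective. It is obtained from $X'$ by flopping the curves $C^6$ one at a time, through projective threefolds.
\end{proposition}

\begin{proof}
Consider the six linear functions $D\mapsto D\cdot(f_C-C^7)$ on divisors of $\wX$. They are linearly independent, as one sees by evaluating them on the divisors $F^6_C$.

All six are negative on some ample divisor: add a large multiple of an ample divisor of $X'$ to any ample divisor of $\wX$. All six are also positive on some ample divisor. Indeed, adding a large multiple of $M$ to an ample divisor gives a divisor that is ample over $\PP^1$, by Lemma \ref{vertical}. Adding a large multiple of $H-E$ then makes it ample without changing the six values.

Along a general rational segment between two such ample classes, the functions change sign one at a time. Now apply Lemma \ref{contract} on each of the resulting intervals.
\end{proof}

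\subsection*{The Tilting Bundle and the Canonical Class}
\begin{proof}[Proof of Theorem \ref{example}]
(1) Beilinson's tilting bundle $\bigoplus_{i=0}^3\Omega^i_{\PP^3}(i)$ \cite{Bei} is balanced along every line. Its twist by $\calo(1)$ is globally generated and contains $\calo=\Omega^3(4)$, so it has a great weight by Example \ref{framed}.

Apply Proposition \ref{blowup} to each of the blow-ups that lead to $X'$, keeping track of the images of the six curves $C^6$. At every stage all points are semistable, by Remark \ref{convention}. We obtain a tilting bundle on $X'$ that is balanced along these curves and has a mobile weight. Propositions \ref{flop} and \ref{projective} carry it to $X$.

(2) Let $\pi\colon Y'\to Y$ be the blow-up of a smooth rational curve $Z$ in a threefold, with exceptional divisor $F$. From $F^2\cdot\pi^*D=-D\cdot Z$ and $F^3=K_Y\cdot Z+2$ one gets
\begin{equation}\label{formula}\tag{$\dagger$}
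K_{Y'}\cdot(\pi^*D-\mu F)^2=K_Y\cdot D^2+2\mu\,D\cdot Z+2\mu^2 .
\end{equation}
Let $D$ be ample on $X$, and write
\[
\rho^*D=dH-mE-\sum_{\alpha,j}m_{\alpha j}E_{\alpha j}-\sum_{C,i}n_{C,i}F^i_C .
\]
Put $s_\alpha=\sum_jm_{\alpha j}$ and $a_\alpha=m+s_\alpha-d$.

We test this divisor on curves. A general line meeting $\Lambda$ gives $m<d$. A general line of $Q_\alpha$ in the ruling of $C$ gives $s_\alpha<d$. The fibres of the strict transforms of the $F^i_C$ give $n_{C,1}\geqslant\dots\geqslant n_{C,7}\geqslant0$. Finally, $\rho^*D\cdot C^7=0$ says that $\sum_in_{C,i}=a_\alpha$ for $C\subset Q_\alpha$. In particular,
\[
0\leqslant a_\alpha<m<d .
\]

By (\ref{formula}), $K_X\cdot D^2=K_{\wX}\cdot(\rho^*D)^2$, and we can compute this number one blow-up at a time. The seven blow-ups over $C\subset Q_\alpha$ contribute
\[
\sum_i2n_{C,i}\,(-a_\alpha+n_{C,1}+\dots+n_{C,i})=-a_\alpha^2+\sum_in_{C,i}^2\geqslant-a_\alpha^2 .
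\]
There are two lines $C$ on each quadric. Dropping the terms $2m_{\alpha j}^2$, we find
\begin{align*}
K_X\cdot D^2&\geqslant-4d^2+2dm+2m^2+\sum_{\alpha=1}^3\bigl(2ds_\alpha-2a_\alpha^2\bigr)\\
&=2(d-m)^2+2\sum_{\alpha=1}^3a_\alpha(d-a_\alpha)>0 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
On this threefold mobile weights exist, but by Theorem \ref{main}(1) none of them has nef determinant, whichever tilting bundle is chosen. So Theorem \ref{main}(2) cannot be reduced to the nef case by a better choice of bundle on the given variety, and Theorem \ref{movable} is needed.
\end{remark}

\end{document}
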